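\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A reverse triangle inequality for the contraction space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zbinden associated to every geodesic metric space $X$ a hyperbolic space, the contraction space, which detects the strongly contracting geodesics of $X$. She proved that a geometric action on a weakly Morse-dichotomous space induces a non-uniformly acylindrical and universally WPD action on it. We give a short proof of these results. One lemma about closest points, followed by an induction, yields a reverse triangle inequality with additive error $5$. The four-point condition follows directly, without the guessing geodesics lemma, and the same two steps give non-uniform acylindricity.
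\end{abstract}

\maketitle

\section*{Introduction}

WPD elements \cite{BF02} are the usual means of showing that a group is acylindrically hyperbolic \cite{DGO17,Osi16}. An element which is WPD for one action need not be loxodromic for another, so one looks for a single action that works for all such elements. Petyt--Spriano--Zalloum found one for CAT(0) groups \cite{PSZ24}, building on work of Genevois on cube complexes \cite{Gen19}. Zbinden \cite{Zbi24} then defined the \emph{contraction space} $\hat X$ of an arbitrary geodesic metric space $X$ (see Definition \ref{def:space}) and proved the following.

\begin{thmintro}[{\cite[Theorem 1]{Zbi24}}]\label{thm:main}
Let $X$ be a weakly Morse-dichotomous space with a geometric action of a finitely generated group $G$. Then $G$ acts non-uniformly acylindrically on the hyperbolic space $\hat X$, and every generalized loxodromic element of $G$ is WPD for this action.
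\end{thmintro}

We give a simpler proof, for the same space $\hat X$. It also yields the two general statements below, which contain Theorems 2, 3, 7(1) and 7(3) of \cite{Zbi24}.

\begin{thmintro}\label{thm:space}
Let $X$ be a geodesic metric space.
\begin{enumerate}
\item The space $\hat X$ is hyperbolic, with a constant independent of $X$.
\item A quasi-geodesic of $X$ is strongly contracting if and only if it is a quasi-geodesic of $\hat X$.
\end{enumerate}
\end{thmintro}

\begin{thmintro}\label{thm:action}
Let a group $G$ act properly on a geodesic metric space $X$.
\begin{enumerate}
\item The induced action on $\hat X$ is non-uniformly acylindrical.
\item For $g\in G$, being loxodromic on $\hat X$, being WPD on $\hat X$ and being strongly contracting on $X$ are equivalent.
\end{enumerate}
\end{thmintro}

\subsection*{Idea of the proof}
We replace $\hat X$ by a quasi-isometric graph with vertex set $X$ and metric $\rho$. Let $p$ be a closest point to $y$ on a geodesic through $x$, both notions being taken in $X$. We show that $p$ is within $\rho$-distance $1$ of every path from $x$ to $y$ made of two geodesics of $X$. Because this error is exactly the length of one edge, it does not accumulate in an induction along an edge path. The outcome is
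\[
\rho(x,p)+\rho(p,y)\leq \rho(x,y)+5 .
\]
Three applications of this inequality give the four-point condition. Non-uniform acylindricity follows from the same two lemmas, without using hyperbolicity, and the WPD property is a special case of it.

\subsection*{On earlier work}
The space and its pinch points are due to Zbinden. So is the minimization in Lemma \ref{lem:corner}: the case in which $p$ lies on a geodesic from $x$ to $y$ is the claim in the proof of \cite[Proposition 2.6]{Zbi24}. Lemma \ref{lem:quad} is a variant of \cite[Lemma 3.8]{Zbi24}. We reprove both. What is new is that the minimization also works at a closest point projection, and that it can be fed into the induction above. This removes two ingredients of \cite{Zbi24}: the guessing geodesics lemma (see \cite{MS13,Bow14}), and the comparison of projections in $X$ and $\hat X$ in \cite[Lemma 3.7]{Zbi24}. A direct argument with seven geodesics (Proposition \ref{prop:lip}) removes the need for quadrangle contraction, for the Morse property of contracting geodesics, and for the stability of contraction under taking subsegments and nearby paths.

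Petyt--Zalloum \cite{PZ24} obtained analogous theorems for a different space, built from walls. Dru\c{t}u--Spriano--Zbinden \cite{DSZ26} extended the contraction space to graphs with a path system, where they prove hyperbolicity by guessing geodesics. We do not treat that setting. Paths forming $1$-slim triangles were used earlier, in arc graphs, by Hensel--Przytycki--Webb \cite{HPW15}.

Apart from textbook facts, our only input is the theorem that generalized loxodromics are Morse. As in \cite{Zbi24}, it serves only to bring the Morse-dichotomy hypothesis into play.

\subsection*{Outline}
Section \ref{sec:prelim} contains definitions and two standard lemmas. In Section \ref{sec:construction} we prove that $\hat X$ is hyperbolic and that contracting quasi-geodesics embed in it. Theorem \ref{thm:main} is proved in Section \ref{sec:wpd}, and Theorems \ref{thm:space} and \ref{thm:action} are completed in Section \ref{sec:converse}. Section \ref{sec:gauges}, which is not needed for these theorems, extends them to the other contraction gauges of \cite{Zbi24}.

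\section{Preliminaries}\label{sec:prelim}

\textbf{Notation:} $(X,d)$ is a geodesic metric space, $[x,y]$ is a geodesic from $x$ to $y$, and $B(x,r)$ is a closed ball. The subsegment of a geodesic $\gamma$ between $u$ and $v$ is $\gamma_{[u,v]}$. An \emph{$n$-path} is a concatenation of at most $n$ geodesic segments. Geodesics, balls and closest points refer to $d$ unless another metric is named.

\subsection{Strongly contracting quasi-geodesics}

For $C\geq1$, a \emph{$C$-quasi-geodesic} is a continuous map $\gamma$ from a closed interval $I\subset\R$ to $X$ such that $|s-t|/C-C\leq d(\gamma(s),\gamma(t))\leq C|s-t|+C$ for all $s,t\in I$. The set $\pi_\gamma(x)$ of points of $\gamma$ closest to $x$ is non-empty. We call $\gamma$ \emph{$C$-contracting} if, for every $x\in X$, the open ball of radius $d(x,\gamma)$ about $x$ has image of diameter at most $C$ under $\pi_\gamma$. It is \emph{strongly contracting} if this holds for some $C$.

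A \emph{height function} for $\gamma$ is any map $h\colon X\to I$ with $\gamma(h(x))\in\pi_\gamma(x)$ for all $x$. The next lemma is a standard form of the bounded geodesic image property (compare \cite[Theorem 7.1]{ACGH17}). We include the usual proof.

\begin{lemma}\label{lem:bgi}
Let $h$ be a height function for a $C$-contracting $C$-quasi-geodesic $\gamma$, and let $E=13C^3$. If $h(y)-h(x)>E$ and $t\in[h(x),h(y)]$, then every geodesic $\lambda$ from $x$ to $y$ meets $B(\gamma(t),E)$.
\end{lemma}

\begin{proof}
Write $\bar u=\gamma(h(u))$. We use two estimates.

(a) \emph{If $d(u,v)<C$, then $d(\bar u,\bar v)\leq4C$.} This follows from contraction if $d(u,\gamma)\geq C$, and from the triangle inequality otherwise.

(b) \emph{If $d([u,v],\gamma)\geq C$, then $\ell=d(\bar u,\bar v)\leq6C$.} Indeed, the open balls of radii $d(u,\gamma)$ and $d(v,\gamma)$ about $u$ and $v$ cover all of $[u,v]$ except a segment of length at most $\ell$. That segment is covered by at most $\ell/(2C)+1$ open balls of radius $C$ centred on it. All these balls have projections of diameter at most $C$, and $[u,v]$ is connected. So $\ell\leq C(\ell/(2C)+3)$.

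Since $d(\bar x,\bar y)>E/C-C>6C$, the geodesic $\lambda$ meets the closed $C$-neighbourhood of $\gamma$ by (b). Given $z\in\lambda$, travel along $\lambda$ to the nearest point of this neighbourhood. Then (b) shows that $d(\bar z,\lambda)\leq7C$. By (a), $h$ changes by at most $5C^2$ between points at distance less than $C$, so we can choose $z\in\lambda$ with $|h(z)-t|\leq5C^2$. Hence $d(\gamma(t),\lambda)\leq5C^3+C+7C\leq E$.
\end{proof}

\subsection{Actions on hyperbolic spaces}

A metric space $(Y,d_Y)$ is \emph{hyperbolic} if it satisfies the four-point condition: for some $\delta\geq0$ and all $x,y,z,w\in Y$,
\[
d_Y(x,y)+d_Y(z,w)\leq\max\{d_Y(x,z)+d_Y(y,w),\ d_Y(x,w)+d_Y(y,z)\}+2\delta .
\]
Among length spaces this is a quasi-isometry invariant, with control on the constants \cite[Theorem 3.18]{Vai05}.

All actions are isometric. Let $G$ act on $Y$, and let $S_R(x,y)$ be the set of elements of $G$ that move both $x$ and $y$ by less than $R$. The action is \emph{non-uniformly acylindrical} if for each $R$ there is $D$ such that $S_R(x,y)$ is finite whenever $d_Y(x,y)\geq D$. An element $g$ is \emph{loxodromic} if $n\mapsto g^nx$ is a quasi-isometric embedding of $\Z$. A loxodromic $g$ is \emph{WPD} if for all $x$ and $R$ the set $S_R(x,g^Nx)$ is finite for some $N$. In particular,
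\begin{equation}\label{eq:wpd}
\text{in a non-uniformly acylindrical action, every loxodromic element is WPD.}
\end{equation}
A \emph{generalized loxodromic} is an element that is WPD for some action of $G$ on a geodesic hyperbolic space. An action on a hyperbolic space is \emph{universally WPD} if all generalized loxodromics are WPD for it.

\subsection{Morse and strongly contracting elements}

An action on $X$ is \emph{proper} if $\{g\mid d(x,gx)\leq R\}$ is finite for all $x$ and $R$. It is \emph{geometric} if it is also cocompact, in which case closed balls of $X$ are compact. An element is \emph{strongly contracting} if it is loxodromic on $X$ and preserves the image of a strongly contracting bi-infinite quasi-geodesic.

A set $A\subset X$ is \emph{Morse} if, for each $C$, the $C$-quasi-geodesics with endpoints in $A$ all lie in one bounded neighbourhood of $A$. This property is preserved by quasi-isometries and by passing to a set at finite Hausdorff distance. We call $X$ \emph{weakly Morse-dichotomous} if its Morse geodesics are all strongly contracting.

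\begin{lemma}\label{lem:morse}
Let a finitely generated group $G$ act geometrically on $X$, let $g$ be a generalized loxodromic and let $x\in X$. Then $g$ is loxodromic on $X$, and $\langle g\rangle x$ is at finite Hausdorff distance from a Morse geodesic line.
\end{lemma}

\begin{proof}
By \cite[Lemma 6.5 and Theorem 6.8]{DGO17}, $g$ lies in a virtually cyclic hyperbolically embedded subgroup. By \cite[Theorem 1]{Sis16}, an infinite order element of such a subgroup generates an undistorted Morse subgroup of $G$. By the \v{S}varc--Milnor lemma, $g$ is therefore loxodromic on $X$ and $\langle g\rangle x$ is Morse. The segments $[g^{-n}x,g^nx]$ stay uniformly close to this orbit. Being connected, they also pass uniformly close to each $g^ix$ with $|i|\leq n$. By Arzel\`a--Ascoli they subconverge to the required line.
\end{proof}

\section{The contraction space}\label{sec:construction}

\subsection{Construction}

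\textbf{Notation:} Until Section \ref{sec:gauges}, $K(r)=10r+1$.

\begin{defn}[Pinch]
Let $r\geq0$. A geodesic segment $\sigma$ with midpoint $m$ is \emph{$r$-thin} if, for every geodesic segment $\lambda\supset\sigma$, every $3$-path joining the endpoints of $\lambda$ meets $B(m,r)$. The pair $(m,r)$ is a \emph{pinch} of a geodesic segment if $m$ is the midpoint of an $r$-thin subsegment of length at least $K(r)$.
\end{defn}

Thus, if $(m,r)$ is a pinch of $\lambda$, then $m$ is at distance more than $5r$ from both endpoints of $\lambda$, and every $3$-path between these endpoints meets $B(m,r)$. Moreover, $(m,r)$ is a pinch of every geodesic segment containing $\lambda$.

\begin{defn}[Contraction space, \cite{Zbi24}]\label{def:space}
The space $\hat X$ is obtained from $X$ by attaching a unit interval between $x$ and $y$ whenever $d(x,y)\geq1$ and no geodesic from $x$ to $y$ has a pinch. Its path metric is $\hat d$.
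\end{defn}

We work in the graph $\Gamma$ with vertex set $X$ in which distinct points are adjacent if no geodesic between them has a pinch. Let $\rho$ be its path metric, with edges of length one. Isometries of $X$ act on both $\hat X$ and $\Gamma$. We record three immediate facts.

\begin{enumerate}
\item[(G1)] If $d(x,y)<1$, then $\rho(x,y)\leq1$, because $K\geq1$. So $\rho\leq d+1$ on $X$, and a function $\rho(w,\cdot)$ skips no integer value along a geodesic.
\item[(G2)] If $\rho(x,y)\leq1$ and $u,v$ lie on a geodesic from $x$ to $y$, then $\rho(u,v)\leq1$. Indeed, any geodesic from $u$ to $v$ can be spliced into the given one.
\item[(G3)] On $X$ we have $\hat d\leq\rho\leq2\hat d+1$. The first inequality holds edge by edge. For the second, a path in $\hat X$ that crosses $k$ attached intervals, and has $k+1$ pieces in $X$ of lengths $\ell_i$, gives $\rho\leq k+\sum(\ell_i+1)\leq2(k+\sum\ell_i)+1$.
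\end{enumerate}
Since $X$ is $\frac12$-dense in both spaces, $\hat X$ and $\Gamma$ are quasi-isometric with absolute constants.

\subsection{Corners and hyperbolicity}

\begin{defn}[Corner]
A triple $(x,p,y)$ in $X$ is a \emph{corner} if there is a geodesic $\gamma$ containing $x$ with $p\in\pi_\gamma(y)$.
\end{defn}

If $p$ lies on a geodesic from $x$ to $y$, then $(x,p,y)$ is a corner: take $\gamma$ to be the part from $x$ to $p$. We call such corners \emph{straight}.

\begin{lemma}[Corner lemma]\label{lem:corner}
If $(x,p,y)$ is a corner and $P$ is a $2$-path from $x$ to $y$, then $\rho(p,P)\leq1$. In particular, the geodesic triangles of $X$ are $1$-slim with respect to $\rho$.
\end{lemma}

\begin{proof}
Let $\gamma$ be as in the definition and let $q$ be a point of $P$ closest to $p$. Suppose that some geodesic from $p$ to $q$ has a pinch $(m,r)$. The ball $B(m,r)$ misses $P$, since $d(p,m)+r<d(p,q)$. There are two $3$-paths from $p$ to $q$ to consider: follow $\gamma_{[p,x]}$ and then $P$, or follow $[p,y]$ and then $P$ backwards. Both meet the ball, so it contains points $a\in\gamma$ and $b\in[p,y]$. As $p$ is also a closest point of $\gamma$ to $b$, we have $d(b,p)\leq d(b,a)\leq2r$. Hence $d(m,p)\leq3r$, which is impossible for a pinch. So $\rho(p,q)\leq1$.
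\end{proof}

\begin{lemma}\label{lem:ball}
If $z$ lies on a geodesic from $x$ to $y$, then $\rho(x,z)\leq\rho(x,y)+1$.
\end{lemma}

\begin{proof}
We use induction on $n=\rho(x,y)$, the case $n=0$ being trivial. Choose $w\in X$ with $\rho(x,w)=n-1$ and $\rho(w,y)=1$. Every point of the $2$-path $[x,w]\cup[w,y]$ is within $\rho$-distance $n$ of $x$: by induction on the first piece, and by (G2) on the second. By Lemma \ref{lem:corner}, $z$ is within $\rho$-distance $1$ of this path.
\end{proof}

\begin{prop}[Reverse triangle inequality]\label{prop:reverse}
Every corner $(x,p,y)$ satisfies
\[
\rho(x,p)+\rho(p,y)\leq\rho(x,y)+5 .
\]
\end{prop}

\begin{proof}
Let $k=\rho(x,p)$ and $l=\rho(p,y)$, and suppose that $k+l\geq\rho(x,y)+6$. Then $k,l\geq3$ by the triangle inequality. So some vertex $w$ of a shortest edge path from $x$ to $y$ has $\rho(x,w)\leq k-3$ and $\rho(y,w)\leq l-3$. By Lemma \ref{lem:ball}, $[x,w]$ lies within $\rho$-distance $k-2$ of $x$, and $[w,y]$ lies within $\rho$-distance $l-2$ of $y$. Thus $\rho(p,[x,w]\cup[w,y])\geq2$, contradicting Lemma \ref{lem:corner}.
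\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}(1)]
Given $x,y,z,w\in X$, let $p\in\pi_{[x,y]}(z)$ and $q\in\pi_{[x,y]}(w)$. After exchanging $z$ and $w$ if necessary, $x,p,q,y$ occur in this order. Proposition \ref{prop:reverse} for the corners $(x,q,w)$, $(p,q,y)$ and $(y,p,z)$ gives
\begin{align*}
\rho(x,y)+\rho(z,w)&\leq\big(\rho(x,q)+\rho(q,w)\big)+\big(\rho(p,q)+\rho(q,y)\big)+\rho(z,p)\\
&\leq\rho(x,w)+\rho(y,p)+\rho(p,z)+10\\
&\leq\rho(x,w)+\rho(y,z)+15 .
\end{align*}
So $\Gamma$ is hyperbolic with an absolute constant. By (G3), so is the length space $\hat X$.
\end{proof}

\subsection{Quasi-geodesics in the contraction space}

\begin{prop}\label{prop:lip}
For each $C\geq1$ there is $L$ such that every height function $h$ of a $C$-contracting $C$-quasi-geodesic $\gamma$ satisfies $|h(x)-h(y)|\leq L\rho(x,y)$ for all $x,y\in X$. Consequently, $\gamma$ is a quasi-geodesic of $\hat X$, with a constant depending only on $C$.
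\end{prop}

\begin{proof}
Take $E$ from Lemma \ref{lem:bgi}, and set $r=7EC$ and $L=2C(2K(r)+2E+C)\geq8E$. It suffices to show that $[x,y]$ has a pinch whenever $h(y)-h(x)>L$.

Let $t$ be the midpoint of $[h(x),h(y)]$. By Lemma \ref{lem:bgi} there is $m\in[x,y]$ with $d(m,\gamma(t))\leq E$. Since $\gamma(h(x))$ is a closest point to $x$,
\[
2d(x,\gamma(t))\geq d(\gamma(h(x)),\gamma(t))\geq \tfrac{L}{2C}-C=2K(r)+2E .
\]
So $d(x,m)\geq K(r)$, and likewise $d(y,m)\geq K(r)$. Let $\sigma$ be the subsegment of $[x,y]$ with midpoint $m$ and length $K(r)$. We will show that $\sigma$ is $r$-thin.

First, \emph{every $7$-path from $x$ to $y$ meets $B(m,r)$.} Let $x=x_0,\dots,x_7=y$ be its vertices. The intervals $[h(x_{i-1}),h(x_i)]$ with $h(x_{i-1})\leq h(x_i)$ cover $[t-4E,t+4E]$, and those of length at most $E$ do not suffice. So one of length more than $E$ contains some $s$ with $|s-t|\leq4E$. By Lemma \ref{lem:bgi} the path passes within $E$ of $\gamma(s)$, hence within $E+(4EC+C)+E\leq r$ of $m$.

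Now let $\lambda\supset\sigma$ be a geodesic segment and let $P$ be a $3$-path joining its endpoints. Extend $P$ at each end by following $\lambda$ back to the nearer endpoint of $\sigma$, and then $[x,y]$ outwards to $x$ or $y$. This produces a $7$-path from $x$ to $y$. The four added segments stay at distance at least $K(r)/2>r$ from $m$, so $P$ itself meets $B(m,r)$. Thus $(m,r)$ is a pinch.

Finally, $\gamma(h(\gamma(s)))=\gamma(s)$ implies $|h(\gamma(s))-s|\leq C^2$. So $|s-s'|\leq L\rho(\gamma(s),\gamma(s'))+2C^2$ for all $s,s'$. The last assertion follows from (G3) and $\hat d\leq d$.
\end{proof}

\section{Group actions on the contraction space}\label{sec:actions}

\subsection{Acylindricity and WPD elements}\label{sec:wpd}

The following lemma converts closeness in $\Gamma$ into closeness in $X$.

\begin{lemma}\label{lem:quad}
Let $R\geq0$ be an integer and let $x,y,x',y'\in X$ satisfy $\rho(x,y)\geq2R+10$, $\rho(x,x')\leq R$ and $\rho(y,y')\leq R$. Then every geodesic $[x',y']$ meets $B(x,d(x,y))$.
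\end{lemma}

\begin{proof}
By (G1) we can choose $u\in[x,y]$ with $\rho(x,u)=R+4$, and then $v$ between $u$ and $y$ with $\rho(v,y)=R+4$. Since $\rho(u,v)\geq2$, some geodesic from $u$ to $v$ has a pinch $(m,r)$. Splice it into $[x,y]$ to get a geodesic $\gamma$ from $x$ to $y$. The $3$-path $[x,x']\cup[x',y']\cup[y',y]$ contains a point $z\in B(m,r)$.

Suppose that $z\in[x,x']$, and let $p\in\pi_\gamma(z)$. Then $d(p,m)\leq2r$, so $p\in\gamma_{[u,v]}$. Lemma \ref{lem:corner} for the corner $(x,p,z)$ gives $\rho(p,[x,x'])\leq1$. Applying Lemma \ref{lem:ball} to $[x,x']$ and then to $\gamma_{[x,p]}$, we get $\rho(x,p)\leq R+2$ and $\rho(x,u)\leq R+3$, a contradiction. Symmetrically, $z\notin[y',y]$. So $z\in[x',y']$, and $d(x,z)\leq d(x,m)+r\leq d(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:action}(1)]
Let $R$ be a positive integer and let $\hat x,\hat y\in\hat X$ satisfy $\hat d(\hat x,\hat y)\geq4R+17$. Choose $x,y\in X$ within $\hat d$-distance $\frac12$ of $\hat x,\hat y$ respectively. By (G3), $\rho(x,y)\geq2(2R+3)+10$, and every $g\in S_R(\hat x,\hat y)$ moves $x$ and $y$ by at most $2R+3$ in $\Gamma$. By Lemma \ref{lem:quad}, the geodesic $g[x,y]$ meets $B(x,d(x,y))$, so
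\[
d(x,gx)\leq2d(x,y).
\]
By properness there are only finitely many such $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have shown that $\hat X$ is hyperbolic and that the action is non-uniformly acylindrical. Let $g$ be a generalized loxodromic and let $x\in X$. By Lemma \ref{lem:morse}, $g$ is loxodromic on $X$ and $\langle g\rangle x$ is at finite Hausdorff distance from a Morse geodesic line $\gamma$. This line is strongly contracting by hypothesis, so it is a quasi-geodesic of $\hat X$ by Proposition \ref{prop:lip}. As $\hat d\leq d$, it follows that $n\mapsto g^nx$ is a quasi-isometric embedding into $\hat X$. By \eqref{eq:wpd}, $g$ is WPD.
\end{proof}

\subsection{Recognizing strong contraction}\label{sec:converse}

Here we also use the Morse lemma \cite[Theorem III.H.1.7]{BH99}: in a geodesic hyperbolic space, a quasi-isometrically embedded interval stays within a distance, depending only on the constants, of any geodesic joining its endpoints.

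\begin{proof}[Proof of Theorem \ref{thm:space}(2)]
One implication is Proposition \ref{prop:lip}. For the other, let $\gamma$ be a $C$-quasi-geodesic of $X$ that is also a quasi-geodesic of $\hat X$. By (G3) it is a quasi-isometric embedding into $\Gamma$. All constants below depend only on the quasi-geodesic constants. Let $d(x,y)<d(x,\gamma)$, and let $p=\gamma(s)\in\pi_\gamma(x)$ and $q=\gamma(s')\in\pi_\gamma(y)$. It suffices to bound $|s-s'|$.

Let $P=[p,x]\cup[x,y]\cup[y,q]$. Every $z\in P$ satisfies
\begin{equation}\label{eq:three}
d(z,\{p,q\})\leq3d(z,\gamma).
\end{equation}
This is clear on the outer sides. On $[x,y]$ we have $d(z,y)\leq d(x,\gamma)-d(x,z)\leq d(z,\gamma)$, and so $d(z,q)\leq2d(z,y)+d(z,\gamma)\leq3d(z,\gamma)$.

By the Morse lemma in $\Gamma$, there is an integer $M$ such that $\rho(p,a)+\rho(a,q)\leq\rho(p,q)+2M$ whenever $a=\gamma(t)$ with $t$ between $s$ and $s'$. Let $b\in\pi_{[p,q]}(a)$. Adding the inequalities of Proposition \ref{prop:reverse} for $(p,b,a)$ and $(q,b,a)$ gives $\rho(a,b)\leq M+5$. Two applications of $1$-slimness then give $\rho(a,P)\leq R$, where $R=M+7$.

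Choose $T>0$ such that $|t-t'|\geq T$ implies $\rho(\gamma(t),\gamma(t'))\geq2R+10$. We may assume that $|s-s'|>3T$. Take four parameters, spaced $T$ apart and centred between $s$ and $s'$. Two of the corresponding points $a,a'\in\gamma$ are within $\rho$-distance $R$ of the same side of $P$. By Lemma \ref{lem:quad}, that side contains a point $z$ with $d(a,z)\leq d(a,a')\leq3CT+C$. By \eqref{eq:three}, $d(a,\{p,q\})\leq4(3CT+C)$. The parameter of $a$ differs from both $s$ and $s'$ by at least $(|s-s'|-3T)/2$, so this bounds $|s-s'|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:action}(2)]
The first two conditions are equivalent by part (1) and \eqref{eq:wpd}. If $g$ is strongly contracting, then it has a quasi-isometrically embedded orbit on a strongly contracting quasi-geodesic, so it is loxodromic on $\hat X$ by Proposition \ref{prop:lip}. Conversely, let $g$ be loxodromic on $\hat X$ and let $x\in X$. Since $\hat d\leq d$, the element $g$ is loxodromic on $X$, and the $g$-invariant path $\bigcup_{n\in\Z}g^n[x,gx]$ is a quasi-geodesic of both spaces. It is strongly contracting by Theorem \ref{thm:space}(2). This last argument does not use properness.
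\end{proof}

\section{Other contraction gauges}\label{sec:gauges}

A \emph{contraction gauge} is a non-decreasing function $K\colon[0,\infty)\to[0,\infty]$ with $K(r)\geq4r+1$. Using it in place of $10r+1$ defines a space $\hat X_K$. In \cite{Zbi24}, non-uniform acylindricity is proved when $K$ takes the value $\infty$ or $K(r)\geq10r+1$. Neither assumption is necessary.

\begin{prop}
Theorems \ref{thm:space}(1) and \ref{thm:action}(1) hold for $\hat X_K$ for every contraction gauge $K$. If $K$ takes only finite values, then Theorems \ref{thm:main}, \ref{thm:space} and \ref{thm:action} hold in full.
\end{prop}

\begin{proof}
Finiteness of $K$ was used only to define $L$ in Proposition \ref{prop:lip}. The centre of a pinch $(m,r)$ is now at distance more than $2r$ from the endpoints. This is enough everywhere except in Lemma \ref{lem:corner}, whose uses we replace as follows.

\emph{Straight corners.} In the proof of Lemma \ref{lem:corner}, take $\gamma$ and $[p,y]$ to be the two parts of a geodesic from $x$ to $y$. Then $d(a,p)+d(p,b)=d(a,b)\leq2r$, so $d(m,p)\leq2r$, which is still a contradiction. Hence $1$-slimness and Lemma \ref{lem:ball} hold, as does Proposition \ref{prop:reverse} for straight corners.

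\emph{Projections in the proof of Theorem \ref{thm:space}.} Given $z$ and $[x,y]$, slimness and (G1) provide $p\in[x,y]$ within $\rho$-distance $2$ of both $[x,z]$ and $[y,z]$. By the straight case, $(x,p,z)$ and $(y,p,z)$ satisfy the reverse triangle inequality with $9$ in place of $5$. Using this point instead of the projection only changes the constants.

\emph{The projection in Lemma \ref{lem:quad}.} Given $z\in[x,x']\cap B(m,r)$, we need $p\in\gamma$ with $d(p,m)\leq2r$ and $\rho(p,[x,x'])\leq1$. We minimize an auxiliary function, in the spirit of the triangular pull of \cite{DSZ26}. Let $(p,q)\in\gamma_{[x,m]}\times[x,x']_{[x,z]}$ minimize
\[
F(p,q)=3d(p,q)-d(x,p)-d(x,q).
\]
Then $-2d(x,p)\leq F(p,q)\leq F(m,z)\leq4r-2d(x,m)$, so $d(p,m)\leq2r$. Suppose that a geodesic from $p$ to $q$ has a pinch $(m',r')$. The $2$-path from $p$ to $q$ through $x$ along the two given geodesics contains a point $a\in B(m',r')$. The two cases being symmetric, assume that $a\in\gamma_{[x,p]}$. With $s=d(p,m')>2r'$ we get
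\[
F(a,q)-F(p,q)\leq3(r'-s)+(s+r')<0,
\]
contradicting minimality. So $\rho(p,q)\leq1$.
\end{proof}

\end{document}
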